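\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\newcommand{\B}{\mathcal B}
\newcommand{\Si}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\eps}{\varepsilon}

\title{Online Information Acquisition:\\ Tight Regret Bounds with Multiple Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a principal who repeatedly pays several agents to collect and report costly, correlated information, and who knows neither their costs nor the distribution of their signals. For games of fixed size, Cacciamani, Castiglioni and Gatti bound the regret over $T$ rounds by $\tO(\max\{T^{2/3},(\iota\ell)^{-2}\}/(\rho\ell))$. Here $\rho$ is the incentive margin of some known scoring rules, $\iota$ is the smallest signal probability, and $\ell$ is the separation between posteriors. Under the same protocol, we give an efficient algorithm with regret $\tO((T/\rho)^{2/3}+\sqrt{T/\iota}/\rho)$. It needs no separation and never observes the agents' actions. We prove that this dependence on $T$, $\rho$ and $\iota$ is optimal. We then show that the exponent $2/3$ is caused by the requirement that every correlated mechanism be incentive compatible. If the principal may test one agent at a time, while truthfulness is dominant for the others, the optimal rate is $\widetilde\Theta(\sqrt T)$. For conditionally independent signals, this rate is attained under the original protocol.
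\end{abstract}

\section{Introduction}

A decision maker who cannot investigate a question herself can pay others to do so. An insurer pricing flood risk, for example, may commission several surveyors. She can pay each one according to how his report compares with the eventual damage and with the other reports. The right payments depend on the cost of a careful survey and on how the surveyors' errors are correlated, and she has to learn both.

Cacciamani, Castiglioni and Gatti~\cite{ccg} formalize this problem. Their principal knows, for each action of each agent, a scoring rule that induces it with margin $\rho$. She observes the agents' actions. She may make one agent's payment depend on the others only through incentive compatible (IC) mechanisms. In the notation of Section~\ref{sec:prelim}, their main theorem bounds the regret by
\begin{equation}\label{eq:old}
\tO\Big(\frac{M^3}{\rho\ell}\,|\B||\Si|mnk^3l^2\max\Big\{T^{2/3},\frac{m^2}{\iota^2\ell^2}\Big\}\Big),
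\end{equation}
where $\ell>0$ is the least squared distance between the posteriors of two signals. They give no lower bound. This leaves open which of the hypotheses are needed and whether $\sqrt T$ regret is possible.

\paragraph{Original contributions.}
First, we obtain regret $\tO((T/\rho)^{2/3}+\sqrt{T/\iota}/\rho)$ under the protocol of~\cite{ccg}, with hidden actions and with $\ell=0$ allowed (Theorem~\ref{th:upper}). In the $T^{2/3}$ term, the factor $|\B||\Si|mk^3l^2$ falls to $(|\B||\Si|m)^{1/3}$. The main tool is a pooling step that makes an almost truthful scoring rule exactly truthful, at a cost linear in the estimation error.

Second, we prove that both terms are necessary, even with known costs and observed actions (Theorem~\ref{th:lower}). In particular, $\sqrt T$ regret is impossible under that protocol. Incentive compatibility depends on how a shirking agent's signal would be correlated with the other signals, and the principal can learn this only by letting him shirk.

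Third, we obtain $\tO(\sqrt T)$ regret when the principal may also use \emph{probes} (Theorem~\ref{th:probe}). In a probe, one agent faces a correlated rule and the others have dominant truthful strategies. Probes are unnecessary for conditionally independent signals, and the rate is optimal already for one agent.

We do not claim that our dependence on the size of the game is optimal. With probes, we claim optimality only in $T$ and we do not bound the running time.

\paragraph{Related works.}
To our knowledge, \eqref{eq:old} is the best previous bound for this problem. For one agent with observed actions, Chen et al.~\cite{chen} obtain $\tO(T^{2/3})$ regret, and Wang et al.~\cite{wang} identify an $\eps$-optimal rule from $\tO(\eps^{-2})$ samples. Mixing with known rules and bisecting towards them come from~\cite{chen,ccg}, and our linear program is that of~\cite{ccg}.

For contracts with observed actions, Wu et al.~\cite{wu} obtain $\tO(\sqrt T)$ regret with known costs and $\tO(T^{2/3})$ with unknown costs. Contracts are the case $n=l=1$ of our model, so under Assumption~\ref{ass} we get $\tO(\sqrt T)$ with unknown costs and hidden actions. Learning contracts without such an assumption is studied in~\cite{bacch,ai}. Han et al.~\cite{han} obtain truthfulness and $\tO(\sqrt T)$ regret in peer prediction. There a shirking agent receives no signal, so truthful play reveals all the constraints. Costly information underlies the $T^{2/3}$ lower bounds in partial monitoring~\cite{cls}. A related trade-off between regret and IC violation, without payments, appears in~\cite{ccg2}.

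\section{Preliminaries}\label{sec:prelim}

\paragraph{Game model.}
There are $n$ agents. Agent $i$ has a finite action set $B_i$, costs $c_i:B_i\to[0,1]$ and a finite signal set $S_i$. Let $k=\max_i|B_i|$, $l=\max_i|S_i|$, $\B=\prod_iB_i$ and $\Si=\prod_iS_i$. The set $\Theta$ of states has $m$ elements. An action profile $b\in\B$ generates $(s,\theta)\sim P_b\in\Delta(\Si\times\Theta)$, and the marginal law of $(s_i,\theta)$ depends only on $b_i$. Every signal has probability at least $\iota>0$ under every action. Agent $i$ sees $s_i$ and sends a report in $S_i$. The principal then picks a decision $a$ from a finite set $\mathcal A$ and earns a known utility $u(a,\theta)\in[0,1]$.

\paragraph{Mechanisms.}
A \emph{correlated mechanism} $(\mu,\gamma,\pi)$ draws $b\sim\mu$ and privately recommends $b_i$ to agent $i$. On reports $s$, it draws a decision from $\pi[b,s]$ and pays $\gamma_i[b,s,\theta]\in[0,M]$ to agent $i$. We write $U(\mu,\gamma,\pi)$ for the principal's expected utility net of payments when all agents follow the recommendations and report truthfully.

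A \emph{block} is a pair $j=(i,\beta)$ with $\beta\in B_i$. Let $\mu_j$ be the probability that $b_i=\beta$, and let $\nu_j$ be the conditional law of $b_{-i}$. Blocks with $\mu_j=0$ are ignored. In block $j$ the agent faces a \emph{menu} $g=(g_r)_{r\in S_i}$. Its \emph{item} $g_r$ is the payment for report $r$, as a function of $\omega=(b_{-i},s_{-i},\theta)$. We denote by $g^j$ the menu that $\gamma$ offers in block $j$.

\paragraph{Optimal mechanisms and incentive compatibility.}
A \emph{response} is an action $\beta'$ together with a reporting map $\varphi:S_i\to S_i$. Its expected payment is
\[
F_j(g;\beta',\varphi)=\E[g_{\varphi(s_i)}(\omega)],\qquad b_{-i}\sim\nu_j,\quad(s,\theta)\sim P_{(\beta',b_{-i})}.
\]
The truthful payment is $F_j(g)=F_j(g;\beta,\mathrm{id})$. The gain from a response and the best gain from lying alone are
\[
\Delta_j(g;\beta',\varphi)=F_j(g;\beta',\varphi)-F_j(g)+c_i(\beta)-c_i(\beta'),\qquad L_j(g)=\max_\varphi\Delta_j(g;\beta,\varphi)\ge0 .
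\]
A menu is \emph{obedient} if $\Delta_j(g;\beta',\varphi)\le0$ whenever $\beta'\ne\beta$. A mechanism is obedient if all its menus are. It is IC if, in addition, $L_j(g^j)=0$ for all $j$. Let $\OPT$ be the largest value of $U$ over IC mechanisms.

As observed in~\cite{ccg}, $U$ and $\mu_j\Delta_j(g^j;\beta',\varphi)$ are linear in the variables $\mu[b]$, $\mu[b]\gamma_i[b,s,\theta]$ and $\mu[b]\pi[b,s,a]$. A maximum over $\varphi$ splits into one maximum per signal. Hence maximizing $U$ subject to a common upper bound on all gains is a linear program of polynomial size.

\section{Uncorrelated mechanisms and probes}

As in~\cite{ccg}, agents follow the recommendations and report truthfully in every IC mechanism, even when indifferent. A general non-IC mechanism creates a game among the agents, and we assume nothing about its outcome. Two classes of mechanisms avoid this difficulty.

An \emph{uncorrelated mechanism} makes no recommendations and pays each agent as a function of his own report and $\theta$. Each agent plays a best response. Our upper bounds allow arbitrary tie-breaking. Our lower bounds hold when ties favor the principal, as in~\cite{ccg}, and remaining ties follow a fixed order. We keep the following hypothesis of~\cite{ccg}.

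\begin{assumption}\label{ass}
The principal knows $\rho>0$ and, for each block $j=(i,\beta)$, a menu $\Gamma_j$ with values in $[0,M]$ that depends only on the report and $\theta$. It satisfies $L_j(\Gamma_j)=0$ and $\Delta_j(\Gamma_j;\beta',\varphi)\le-\rho$ for all $\beta'\ne\beta$ and all $\varphi$.
\end{assumption}

The gains under $\Gamma_j$ do not depend on $\nu_j$. We may assume $\rho\le M$, as follows by adding the constraints for two actions of one agent.

\begin{definition}[Probe]
A \emph{probe} offers an arbitrary menu with values in $[0,M]$ to one agent $i$. It draws $b_{-i}$ from some law, recommends $b_{i'}$ to each $i'\ne i$, and pays him according to $\Gamma_{(i',b_{i'})}$.
\end{definition}

In a probe, truthful play is dominant for the agents $i'\ne i$, and we assume that they adopt it. Agent $i$ then faces a one-person problem and plays any best response.

\section{Learning the optimal mechanism}

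In each of $T$ rounds the principal announces a mechanism, and she observes the reports and $\theta$. She does not know $(P_b)_b$, the costs or $\iota$. The regret $R^T$ is the sum over rounds of $\OPT$ minus the expected net utility of the announced mechanism. Each round contributes at most $nM+1$.

The protocol of~\cite{ccg} admits only IC mechanisms and uncorrelated mechanisms. We call an algorithm \emph{$\delta$-safe} if, on every instance, it uses only such mechanisms with probability at least $1-\delta$. Throughout,
\[
\Lambda=\ln(10nkl^2|\B|T^2/\delta),\qquad K=|\Si|m+\Lambda .
\]

\subsection{Algorithm overview and main results}

For a menu $g$ in block $j=(i,\beta)$ and $\xi\ge0$, define
\[
g^{(\xi)}=\frac{g+\xi\Gamma_j}{1+\xi},\qquad
D_j(g)=\max\Big\{0,\ \max_{\beta'\ne\beta,\ \varphi}\frac{\Delta_j(g;\beta',\varphi)}{-\Delta_j(\Gamma_j;\beta',\varphi)}\Big\}.
\]
Gains are affine in the menu, so $(1+\xi)\Delta_j(g^{(\xi)};\cdot)=\Delta_j(g;\cdot)+\xi\Delta_j(\Gamma_j;\cdot)$. Therefore
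\begin{equation}\label{eq:mix}
g^{(\xi)}\text{ is obedient if }\xi\ge D_j(g),\qquad L_j(g^{(\xi)})\le L_j(g),\qquad F_j(g^{(\xi)})\le F_j(g)+M\xi .
\end{equation}
If all gains under $g$ are at most $x\ge0$, then $D_j(g)\le x/\rho$. In particular $D_j(g)\le2M/\rho$, because $\Delta_j(g;\cdot)\le\Delta_j(\Gamma_j;\cdot)+2M$.

\begin{algo}\label{alg:main}
Let $N=\lceil K^{1/3}(MT/(\rho|\B|))^{2/3}\rceil$ and $\eps=\sqrt{K/N}$.
\begin{enumerate}
\item Estimate the distributions and the cost differences (Section~\ref{sec:est}).
\item Maximize the estimated $U$ subject to all estimated gains being at most $10M\eps$.
\item Replace each menu $g$ of the solution by $g^{(20M\eps/\rho)}$.
\item Run \textsc{Commit} from this mechanism until round $T$ (Section~\ref{sec:commit}).
\end{enumerate}
\end{algo}

\begin{theorem}\label{th:upper}
Algorithm~\ref{alg:main} runs in time polynomial in $T$ and the size of the game. With probability at least $1-\delta$, every mechanism it uses is IC or uncorrelated, and
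\[
R^T\le46(nM+1)(|\B|K)^{1/3}\Big(\frac{MT}{\rho}\Big)^{2/3}+\frac{96\,nlM^2}{\rho}\sqrt{\frac{k\Lambda T}{\iota}} .
\]
\end{theorem}

Note that $\sqrt{T/\iota}=(T^{2/3})^{3/4}(\iota^{-2})^{1/4}\le\max\{T^{2/3},\iota^{-2}\}$ and $\ell\le2$. Thus, for $M\ge1$, Theorem~\ref{th:upper} implies~\eqref{eq:old} for all values of the other parameters.

\begin{theorem}\label{th:lower}
Consider a $\frac18$-safe algorithm, which may know the costs and observe the actions. Each of the following bounds holds on some instance with probability at least $\frac12$, with an absolute implied constant.
\begin{enumerate}
\item[(a)] For all $T$, $\rho\le2^{-11}$ and $\iota\le\frac14$, with $n=k=2$, $l\le4$, $m=4$ and $M=\frac1{16}$,
\[
R^T=\Omega\Big(\min\Big\{T,\ \Big(\frac T\rho\Big)^{2/3}+\frac1\rho\sqrt{\frac T\iota}\Big\}\Big).
\]
\item[(b)] For all $T$ and $M\ge1$, with $n=k=l=2$, $m=4$ and $\rho,\iota,\ell$ positive absolute constants, $R^T=\Omega(T^{2/3})$.
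\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:probe}
Let $d=|\B|(1+n|\Si|m)$ and $G=(nM+1)M/\rho$.
\begin{enumerate}
\item[(a)] With probability at least $1-\delta$, Algorithm~\ref{alg:probe} uses only IC mechanisms and probes, and
\[
R^T=\tO\Big(G\big(d^6+l\sqrt{k|\B|/\iota}\big)\sqrt T\Big).
\]
\item[(b)] If the signals are known to be independent given $\theta$ under every $P_b$, the same bound is attained using only IC and uncorrelated mechanisms.
\item[(c)] With $n=M=1$ and constant $k,l,m,\rho,\iota$, every algorithm has expected regret $\Omega(\sqrt T)$ on some instance, even with probes and observed actions.
\end{enumerate}
\end{theorem}

All proofs are in the appendices.

\section{Estimation of the distributions and the cost differences}\label{sec:est}

For each $b\in\B$, recommend $b$ for $N$ rounds and pay according to the menus $\Gamma_{(i,b_i)}$. This mechanism is IC. Let $\widehat P_b$ be the empirical law of $(s,\theta)$. For each block $j=(i,\beta)$, let $\widehat F_j$ be the resulting estimate of $F_j(\Gamma_j)$, computed from any $b$ with $b_i=\beta$.

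We estimate the costs through the envelope theorem~\cite{ms}, which does not require seeing actions. Fix a reference block $j_0=(i,\beta_0)$ for each agent. For each other block $j=(i,\beta)$, repeat the following $N$ times. Draw $x$ uniformly from $[0,1]$, announce the uncorrelated rule $(1-x)\Gamma_{j_0}+x\Gamma_j$, observe the report $r$, and record $Y=\Gamma_j(r,\theta)-\Gamma_{j_0}(r,\theta)$. With $\overline Y$ the average, set
\[
\widehat c_i(\beta)=\widehat F_j-\widehat F_{j_0}-\overline Y,\qquad\widehat c_i(\beta_0)=0 .
\]
The agents are handled in parallel, so the whole phase takes at most $(|\B|+k-1)N\le2|\B|N$ rounds.

\begin{definition}[Clean event for estimation]
The event $\mathcal E$ holds if $\TV(\widehat P_b,P_b)\le\eps$ for all $b$, and $|\widehat c_i(\beta)-c_i(\beta)+c_i(\beta_0)|\le4M\eps$ for all $(i,\beta)$.
\end{definition}

\begin{lemma}\label{le:est}
The event $\mathcal E$ has probability at least $1-\delta/2$.
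\end{lemma}

\section{Commit phase}\label{sec:commit}

Signals with close posteriors cannot be given a large strict incentive to report truthfully. This is the source of $\ell$ in~\eqref{eq:old}. We instead give some signals the \emph{same} item, so that the agent is exactly indifferent among their reports whatever the true distribution is. The principal loses no information, since her decision still uses the full reports. We then separate distinct items by a bonus proportional to the number of signals assigned to each.

\begin{lemma}[Pooling]\label{le:pool}
Given $\widehat v:S_i\times S_i\to\mathbb R$ and $\lambda>0$, one can compute in polynomial time a map $\psi:S_i\to S_i$ such that, with $n_r=|\psi^{-1}(r)|$,
\[
\widehat v(\psi(s),s)+\lambda n_{\psi(s)}\ge\widehat v(r,s)+\lambda n_r+\lambda/2\qquad\text{for all }s\text{ and all }r\ne\psi(s).
\]
\end{lemma}

The proof uses a potential of Rosenthal's type~\cite{ros}. Perturbing a menu and reassigning types to their favorite items is also the idea of Nisan's reduction from $\eps$-IC to IC auctions, which loses order $\sqrt\eps$ (see~\cite{gw}).

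\begin{algo}[\textsc{Commit}]
The input is a mechanism $(\mu,\gamma,\pi)$. Every round uses $\mu$ and $\pi$. The menu of block $j=(i,\beta)$ is rebuilt from $g=g^j$ in each round, as follows.
\begin{enumerate}
\item For $s\in S_i$, consider the $N_s$ earlier rounds of this call with $b_i=\beta$ and report $s$. Let $\widehat v(r,s)$ be the average of $g_r(\omega)$ over them, or $0$ if $N_s=0$.
\item Let $e_j=M\min\{1,\sqrt{\Lambda/\min_sN_s}\}$ and $\lambda=4e_j$. Compute $\psi$ by Lemma~\ref{le:pool}.
\item Let $g'_s=g_{\psi(s)}+\lambda n_{\psi(s)}$ and $\bar g=\frac{M}{M+\lambda l}\,g'$. Offer $\bar g^{(2\lambda l/\rho)}$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{le:commit}
Suppose that the input is obedient. With probability at least $1-3nkl^2Te^{-\Lambda}$, all mechanisms used by \textsc{Commit} are IC and, for every $\tau\le T$, the first $\tau$ of them have total utility at least
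\[
\tau\Big(U(\mu,\gamma,\pi)-\sum_j\mu_jL_j(g^j)\Big)-\frac{96\,nlM^2}{\rho}\sqrt{\frac{k\Lambda\tau}{\iota}} .
\]
\end{lemma}

\section{Lower bound for safe algorithms}\label{sec:lower}

We build one pair of instances $I,I'$ for each term of Theorem~\ref{th:lower}(a). Let $M=1/16$, $\alpha=256\rho\le1/8$ and $0<\eps\le\alpha/2$. The state $\theta=(z,\sigma)$ is uniform on $\{0,1\}\times\{\pm1\}$. Decisions are $a\in\{\pm1\}$, with $u(a,\theta)=z\one[a=\sigma]$.

Agent 2 has actions $\beta\in\{\frac12,1\}$, of costs $0$ and $M/16$. His signal $y\in\{\pm1\}$ satisfies $\E[y\mid\theta]=\beta z$. Agent 1 observes a sign $s\in\{\pm1\}$, drawn from one of the laws
\[
P:\ \E[s\mid\theta,y]=z\sigma+(1-z)\alpha(\sigma+y),\qquad Q_\tau:\ \E[s\mid\theta,y]=\eta z\sigma+(1-z)\tau y .
\]
With probability $q$, independently of everything else, his signal also carries a flag. He can \emph{shirk} for free or \emph{work} at cost $c=(1-q)c_0$, where $c_0=M(1-\eta)/4+M\alpha/8$. The law of his sign is as follows.
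\begin{center}
\begin{tabular}{c|cc|ccc}
Pair&$\eta$&$q$&work, no flag&work, flag&shirk\\\hline
A&$1/2$&$0$&$P$&(no such signals)&$Q_0$ in $I$, $Q_\eps$ in $I'$\\
B&$0$&$2\iota$&$P$&$Q_\eps$ in $I$, $Q_{-\eps}$ in $I'$&$Q_0$
\end{tabular}
\end{center}
In pair A the instances differ only when agent 1 shirks. In pair B they differ only on rare signals.

\begin{lemma}\label{le:hard}
In each pair, all signals have probability at least $\iota$, and $I,I'$ satisfy Assumption~\ref{ass} with the same menus. Every uncorrelated mechanism induces the same responses in $I$ and $I'$. Suppose that a mechanism is uncorrelated, or is IC in both instances, and that it makes agent 1 shirk with probability $p$. Then its regret in $I$ is at least $\max\{p/16,\ \eps/(512\alpha)\}$.
\end{lemma}

\section{Learning with probes}\label{sec:probe}

Probes measure the temptation to deviate from the agent's own choices, without estimating the distribution that a deviation generates. The number of rounds needed is only logarithmic in the accuracy.

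\begin{lemma}\label{le:test}
Given a block $j$, a law $\nu_j$, a menu $g$ and a positive number $\bar L\ge L_j(g)$, one can compute $\widetilde D_j$ with $|\widetilde D_j-D_j(g)|\le2\bar L/\rho$. This takes $O(\Lambda M^2\rho^{-2}\log(2+M/\bar L))$ rounds of probes and IC mechanisms. The probability that any such computation fails within the $T$ rounds is at most $2Te^{-2\Lambda}$.
\end{lemma}

The quantity $\mu_jD_j(g^j)$ is a maximum of linear functions of $x=(\mu,\mu\gamma)\in\mathbb R^d$, since the denominators in $D_j$ do not depend on $x$. We can therefore use convex optimization with inexact values. Results like the next lemma are known~\cite{ny,blnr}; we include a short proof of the form we need.

\begin{lemma}\label{le:opt}
Let $\K\subset\mathbb R^d$ be a known nonempty polytope, and let $f:\K\to\mathbb R$ be convex and continuous with $\max f-\min f\le H$. Suppose that each query returns $f$ up to an arbitrary error of at most $\eps$. Then $O(d^6\log^2(2+dH/\eps))$ queries suffice to find $x\in\K$ with $f(x)\le\min f+\kappa\eps$, where $\kappa=Cd^5$ and $C$ is an absolute constant.
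\end{lemma}

\begin{algo}\label{alg:probe}
Repeat the following epoch until round $T$.
\begin{enumerate}
\item Let $N_b$ count the earlier \textsc{Commit} rounds that recommended $b$, and let $\widehat P_b$ be their empirical law (arbitrary if $N_b=0$). Set
\[
w_b=\min\{1,\sqrt{K/N_b}\},\qquad w(\mu)=\sum_b\mu[b]w_b,\qquad\bar L_j=4M\sum_{b_{-i}}\nu_j[b_{-i}]\,w_{(\beta,b_{-i})}.
\]
\item Let $\widehat\pi$ be the best decision rule under $\widehat P$, and let $\widehat U(x)$ be the estimate of $U(\mu,\gamma,\widehat\pi)$. Let $\K$ be the polytope of all $x=(\mu,\mu\gamma)$ whose estimated lying gain in each block $j$ is at most $\bar L_j/2$. Define the concave function
\[
\Psi(x)=\widehat U(x)-M\sum_j\mu_jD_j(g^j).
\]
Lemma~\ref{le:test} provides estimates $\widetilde\Psi(x)$ of its values.
\item For $h=0,\dots,\lceil\log_2T\rceil$, let $\K_h=\{x\in\K:2^{-h-1}\le w(\mu)\le2^{-h}\}$. If $\K_h$ is nonempty, apply Lemma~\ref{le:opt} to $-\Psi$ on $\K_h$, with $H=3G$ and error $8G2^{-h}$, to get $x_h$.
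\item Select the point $x_h$ with the largest index $\widetilde\Psi(x_h)+(8\kappa+9)G2^{-h}$. In each block $j$, replace its menu $g$ by $g^{(\xi_j)}$, where $\xi_j=\widetilde D_j+2\bar L_j/\rho$.
\item Run \textsc{Commit} from this mechanism, with decision rule $\widehat\pi$, until some $b$ has been recommended $\max\{1,N_b\}$ times in this call.
\end{enumerate}
\end{algo}

\appendix

\section{Proofs omitted from Sections~\ref{sec:est} and~\ref{sec:commit}}

\begin{proof}[Proof of Lemma~\ref{le:est}]
Apply Hoeffding's inequality to each subset of $\Si\times\Theta$. For $N$ samples this gives
\begin{equation}\label{eq:tv}
\Pr\big[\TV(\widehat P_b,P_b)>\sqrt{K/N}\big]\le2^{|\Si|m}e^{-2K}\le e^{-\Lambda}.
\end{equation}
Outside these events, $|\widehat F_j-F_j(\Gamma_j)|\le M\eps$ for all $j$.

Let $W(x)$ be the agent's optimal utility under $(1-x)\Gamma_{j_0}+x\Gamma_j$. It is the maximum of finitely many affine functions, one per response. The slope of each is the mean of $Y$ under that response. Except at finitely many $x$, every best response therefore gives $Y$ the mean $W'(x)$. By Assumption~\ref{ass},
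\[
\E[Y\mid\text{past}]=W(1)-W(0)=F_j(\Gamma_j)-c_i(\beta)-F_{j_0}(\Gamma_{j_0})+c_i(\beta_0).
\]
Since $|Y|\le M$, the Azuma--Hoeffding inequality puts $\overline Y$ within $2M\sqrt{\Lambda/N}\le2M\eps$ of this value, except with probability $2e^{-2\Lambda}$. The total failure probability is at most $|\B|e^{-\Lambda}+2nke^{-2\Lambda}\le\delta/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:pool}]
Let $\Phi(\psi)=\sum_s\widehat v(\psi(s),s)+\lambda\sum_r\binom{n_r}2$. Reassigning $s$ to $r\ne\psi(s)$ changes $\Phi$ by
\[
\widehat v(r,s)+\lambda n_r-\widehat v(\psi(s),s)-\lambda n_{\psi(s)}+\lambda .
\]
Start from a map that maximizes the first sum in $\Phi$, and reassign while some change exceeds $\lambda/2$. The second sum contributes less than $\lambda l^2/2$, so this stops after fewer than $l^2$ moves. The stopping condition is the claimed inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:commit}]
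We analyze the run in which the agents are always truthful, so that the triples $(b,s,\theta)$ are i.i.d. On the event below every mechanism turns out to be IC. By induction on the rounds, this run is then the actual one.

\emph{Concentration.} For block $j=(i,\beta)$, let $v(r,s)=\E[g_r(\omega)\mid b_i=\beta,\ s_i=s]$. By Hoeffding's inequality, $|\widehat v-v|\le e_j$ for all blocks, entries and sample sizes, except with probability $2nkl^2Te^{-2\Lambda}$.

In round $t$ of the call, $N_s$ is binomial with mean at least $(t-1)\mu_j\iota$. When the latter is at least $8\Lambda$, the Chernoff bound gives $N_s\ge(t-1)\mu_j\iota/2$, except with probability $e^{-\Lambda}$. Take a union bound over $j,s,t$, and use $e_j\le M$ in the remaining rounds. With the stated probability, we always have
\begin{equation}\label{eq:e}
|\widehat v-v|\le e_j\le4M\sqrt{\Lambda/(t\mu_j\iota)} .
\end{equation}

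\emph{Reports.} Since $\lambda/2=2e_j$, Lemma~\ref{le:pool} gives
\begin{equation}\label{eq:proper}
v(\psi(s),s)+\lambda n_{\psi(s)}\ge v(r,s)+\lambda n_r\qquad\text{for all }r,s .
\end{equation}
Taking $r=\psi(s')$ shows that $L_j(g')=0$. Scaling and mixing with $\Gamma_j$ preserve this. Taking $r=s$ gives the first inequality in
\begin{equation}\label{eq:pay}
F_j(g)\le F_j(g')\le F_j(g;\beta,\psi)+\lambda l\le F_j(g)+L_j(g)+\lambda l .
\end{equation}

\emph{Actions.} For $\beta'\ne\beta$ we have $F_j(g';\beta',\varphi)\le F_j(g;\beta',\psi\circ\varphi)+\lambda l$. By~\eqref{eq:pay} and the obedience of $g$, every gain under $g'$ is at most $\lambda l$. Since $0\le g'\le M+\lambda l$, we have $0\le\bar g\le M$ and $0\le g'-\bar g\le\lambda l$. So every gain under $\bar g$ is at most $2\lambda l$. By~\eqref{eq:mix} the offered menu is obedient, and the mechanism is IC.

\emph{Payments.} By~\eqref{eq:mix} and~\eqref{eq:pay}, the payment in block $j$ exceeds $F_j(g)+L_j(g)$ by at most $\lambda l+2M\lambda l/\rho\le12lMe_j/\rho$. Since $\sum_j\sqrt{\mu_j}\le n\sqrt k$, \eqref{eq:e} gives $\sum_j\mu_je_j\le4Mn\sqrt{k\Lambda/(t\iota)}$. The claim follows from $\sum_{t\le\tau}t^{-1/2}\le2\sqrt\tau$.
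\end{proof}

\section{Proof of Theorem~\ref{th:upper}}

Assume $\mathcal E$. For every mechanism, the estimate of $U$ has error at most $(nM+1)\eps$, and each estimated gain has error at most $2M\eps+8M\eps$. Hence an optimal IC mechanism is feasible in step~2. The solution of step~2 therefore has $U\ge\OPT-2(nM+1)\eps$, and its true gains are at most $20M\eps$.

By~\eqref{eq:mix}, step~3 makes the mechanism obedient, costs at most $20nM^2\eps/\rho$, and keeps every lying gain at most $20M\eps$. Lemma~\ref{le:commit} now applies, and it fails with probability at most $\delta/2$. The regret of step~4 is at most
\[
T\Big(2(nM+1)\eps+\frac{20nM^2\eps}\rho+20nM\eps\Big)+\frac{96\,nlM^2}{\rho}\sqrt{\frac{k\Lambda T}\iota}.
\]
Let $X=(|\B|K)^{1/3}(MT/\rho)^{2/3}$. The choice of $N$ gives $TM\eps/\rho\le X$. As $\rho\le M$, the first term is at most $42(nM+1)X$.

Step~1 lasts at most $\min\{T,2X+2|\B|\}$ rounds. This is at most $4X$, because $\min\{T,|\B|\}\le X$. It adds at most $4(nM+1)X$ to the regret. The algorithm solves one linear program and applies Lemma~\ref{le:pool} at most $nk$ times per round, so it runs in polynomial time. \qed

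\section{Proof of Theorem~\ref{th:lower}}

\begin{proof}[Proof of Lemma~\ref{le:hard}]
\emph{The instances are valid.} The sign $s$ is uniform, and each value of $y$ has probability at least $1/4$. So all signals have probability at least $\iota$. Given $z=0$, the signal $y$ is uniform and independent of $\sigma$. Hence the law of $(s,\theta)$ depends neither on $\tau$ nor on agent 2's action.

For the two free actions use the zero menu, whose margin is at least $M/16\ge\rho$. For agent 2's costly action, pay $M$ if he reports $2z-1$. Truthful reporting is optimal after either action and earns $M(2+\beta)/4$, so the margin is $M/16$. For work, pay $M$ if the reported sign is $\sigma$. Truthful reporting is always optimal, and it earns $M(3+\alpha)/4$ under $P$ and $M(2+\eta)/4$ under $Q_\tau$. The margin is $(1-q)M\alpha/8\ge M\alpha/16=\rho$.

\emph{Uncorrelated mechanisms.} Their payments depend only on the marginal laws, and $u$ depends only on the joint law on $\{z=1\}$. Both are the same in $I$ and $I'$. Thus every profile of responses gives every party the same payoff in the two instances, and the same responses are played. Recommending these actions, and composing payments and decisions with these reporting maps, gives a mechanism with the same utility that is IC in both instances. It remains to treat such mechanisms.

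\emph{The benchmark.} Let $V_0=M(1+\eta)/4+M/16$ and $u_1=1/2-q/4$. Recommend the free action to agent 2 and pay him nothing. Recommend work to agent 1. When he reports the sign $r$, decide $a=r$ and pay him
\[
Mz\one[r=\sigma]+\tfrac M2(1-z)\one[r=\sigma=y].
\]
Truthful reporting is optimal under $P$ and under $Q_\tau$ for $\tau\ge0$. It earns $V_0+c_0$ and $V_0+M\tau/16$, respectively. In $I$, working thus earns $V_0+c+qM\eps/16$ and shirking earns $V_0$. The mechanism is IC in $I$, and its expected decision utility is $u_1$. Hence, in $I$,
\begin{equation}\label{eq:bench}
\OPT\ge u_1-\min\{M,\ c+V_0+M\eps/16\}.
\end{equation}

On $\{z=1\}$, the signal $y$ is independent of $(s,\sigma)$. So the expected decision utility of any mechanism is at most $u_1$ given work, and at most $(1+\eta)/4\le u_1-1/8$ given shirking. By~\eqref{eq:bench}, the regret given shirking is at least $1/16$. We show that the regret given work is at least $M\eps/(32\alpha)=\eps/(512\alpha)$. This number is below $1/16$, so the lemma follows.

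\emph{A bound on payments.} Fix the law of agent 2's action given that work is recommended. For a menu $g$ indexed by signs, write $\E_Pg$ and $\E_Qg$ for its truthful payment under $P$ and $Q=Q_\eps$. We claim that
\begin{equation}\label{eq:rent}
\E_Pg-\E_Qg\ge c_0\quad\Longrightarrow\quad\E_Qg\ge V_0+\frac{M\eps}{16}+\frac{M\eps}{32\alpha}.
\end{equation}
On $\{z=1\}$ the ratio $P/Q$ is at most $2/(1+\eta)$. On $\{z=0\}$ its values are $\frac{1+2\alpha}{1+\eps}$, $\frac1{1+\eps}$, $\frac1{1-\eps}$ and $\frac{1-2\alpha}{1-\eps}$. The first is the largest, since $\eps\le\alpha/(1+\alpha)$. Thus, pointwise,
\begin{equation}\label{eq:ratio}
Q\ge k_z(P-Q),\qquad k_1=\frac{1+\eta}{1-\eta},\quad k_0=\frac{1+\eps}{2\alpha-\eps}.
\end{equation}
Here $k_1\le3\le k_0$. Split $\E_Pg-\E_Qg=J_1+J_0$ according to $z$. Since $0\le g\le M$, we have $J_1\le M(1-\eta)/4$. Therefore
\[
\E_Qg\ge k_1J_1+k_0(c_0-J_1)\ge k_1\frac{M(1-\eta)}4+k_0\frac{M\alpha}8=\frac{M(1+\eta)}4+\frac M{16}\cdot\frac{1+\eps}{1-\eps/(2\alpha)},
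\]
which proves~\eqref{eq:rent}.

Now let $g$ consist of the items for unflagged reports when work is recommended. By~\eqref{eq:bench} and~\eqref{eq:rent}, it suffices to show two things: $\E_Pg-\E_Qg\ge c_0$, and agent 1's expected payment in $I$ is at least $c+\E_Qg$.

\emph{Pair A.} Obedience in $I'$ gives $\E_Pg-\E_Qg\ge c=c_0$, and the payment is $\E_Pg$.

\emph{Pair B.} Let $p_0$ be the prior law of $\omega=(b_2,y,\theta)$, and let $p_\pm=(1\pm\eps(1-z)y)\,p_0$. After work, the two flagged signals have posteriors $p_+$ and $p_-$ in $I$, and these are swapped in $I'$. Let $h$ be the item for the flagged report $+1$. Since the mechanism is IC in both instances, $h$ is a best item at both $p_+$ and $p_-$. So the expected payment in $I$ given a flag is
\[
V=\tfrac12\E_{p_+}h+\tfrac12\E_{p_-}h=\E_{p_0}h .
\]
A shirker can earn $V$ by always choosing $h$. Obedience in $I$ therefore gives $(1-q)\E_Pg+qV\ge c+V$. This says both that the payment is at least $c+V$ and that $\E_Pg-V\ge c_0$. Finally $V\ge\E_Qg$, since a flagged agent could report his sign without the flag.
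\end{proof}

\paragraph{Part (a).}
Fix a pair. Let $N=\lfloor1/(16\eps^2)\rfloor$ for pair A and $N=\infty$ for pair B. Stop the interaction after round $T$, or after the $N$-th round in which agent 1 shirks. Also stop it, before any feedback, if the algorithm announces a mechanism that is neither uncorrelated nor IC in both instances. Until the stop, the agents respond identically in $I$ and $I'$.

We bound the Kullback--Leibler divergence between the two stopped transcripts by the chain rule. In pair A, only shirking rounds contribute, each at most $-\frac14\ln(1-\eps^2)\le\eps^2/2$. In pair B, each round contributes at most $\iota\eps\ln\frac{1+\eps}{1-\eps}\le4\iota\eps^2$. Choose
\[
\eps=\min\{\alpha/2,(\alpha/T)^{1/3}\}\ \text{ for pair A},\qquad\eps=\min\{\alpha/2,(128\iota T)^{-1/2}\}\ \text{ for pair B}.
\]
The divergence is then at most $1/32$. By Pinsker's inequality, the total variation distance is at most $1/8$.

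Let $p_t$ be the probability of shirking under the mechanism of round $t$. Consider three events under $I$.
\begin{enumerate}
\item Some mechanism in the $T$ rounds is neither uncorrelated nor IC in $I$. By safety, this has probability at most $1/8$.
\item The stopped transcript ends with a mechanism that is neither uncorrelated nor IC in $I'$. This has probability at most $1/8$ under $I'$, hence at most $1/4$ under $I$.
\item The $N$-th shirking round occurs, no later than the stop, while $\sum_tp_t\le N/8$. The expected number of shirking rounds during which this running sum is at most $N/8$ is itself at most $N/8$. By Markov's inequality, the event has probability at most $1/8$.
\end{enumerate}
With probability at least $1/2$, none of these occurs. Then every round has nonnegative regret, because an uncorrelated mechanism is equivalent to an IC one. Moreover, Lemma~\ref{le:hard} applies either to all $T$ rounds or to an initial segment with $\sum_tp_t>N/8$. Hence
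\[
R^T\ge\min\Big\{\frac{T\eps}{512\alpha},\ \frac N{128}\Big\}.
\]
For pair A we have $N\ge1/(32\eps^2)\ge(T/\alpha)^{2/3}/32$, so the bound is $\Omega(\min\{T,(T/\rho)^{2/3}\})$. For pair B it is $\Omega(\min\{T,\sqrt{T/\iota}/\rho\})$. The larger of the two proves (a).

\paragraph{Part (b).}
Use pair A with $\alpha=1/2$ and $\eps=T^{-1/3}/4$. Let work cost $c=1/32$, and let agent 2's costly action cost $1/16$. The menus given for Assumption~\ref{ass} above, paying $1$ in place of $M$, have margin at least $1/32$. Signals have probability at least $1/4$, and distinct signals have distinct posteriors on $\Theta$ that do not depend on $\eps$.

The rule $\frac14(1-z)\one[r=\sigma=y]$ makes work and truthful reporting optimal in $I$, with expected payment $1/16$. So $\OPT\ge7/16$, and shirking again has regret at least $1/16$.

In~\eqref{eq:ratio} we now have $k_0=\frac{1+\eps}{1-\eps}\le k_1$, so $Q\ge k_0(P-Q)$ everywhere. Obedience in $I'$ then forces a payment of at least $c+k_0c\ge(1+\eps)/16$ for work. Thus Lemma~\ref{le:hard} holds with the bound $\max\{p,\eps\}/16$. The argument of (a) gives $R^T\ge\min\{T\eps/16,N/128\}=\Omega(T^{2/3})$. \qed

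\section{Proofs omitted from Section~\ref{sec:probe}}

\begin{proof}[Proof of Lemma~\ref{le:test}]
We first describe a test for a given $\xi\ge\xi_0:=2\bar L/\rho$. Let $N'=\lceil400\Lambda M^2/\rho^2\rceil$. Draw $b_{-i}$ from $\nu_j$ in every round, and pay the other agents according to their menus $\Gamma$. Offer agent $i$ the menu $g^{(\xi)}$ for $N'$ rounds; these are probes. Then recommend $\beta$ and offer $\Gamma_j$ for $N'$ rounds; this is IC.

In each of the two batches, average $g_r(\omega)-\Gamma_j(r,\theta)$ over the rounds, where $r$ is his report. By the Azuma--Hoeffding inequality, each average is within $\rho/10$ of the average of its conditional means, except with probability $2e^{-2\Lambda}$. There are at most $T$ batches in total. The difference $\widehat Z$ of the two averages is then within $\rho/5$ of the average of
\[
Z=\Delta+h,\qquad\Delta=\Delta_j(g;\beta',\varphi),\quad h=-\Delta_j(\Gamma_j;\beta',\varphi)\ge0,
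\]
over the responses $(\beta',\varphi)$ played in the probes. Each of these maximizes $\Delta-\xi h$, and in particular has $\Delta\ge\xi h$. There are two cases.
\begin{itemize}
\item If $\beta'\ne\beta$, then $Z\ge(1+\xi)\rho$ and $D_j(g)\ge\xi$.
\item If $\beta'=\beta$, then $\Delta\le\bar L$, so $Z\le(1+1/\xi)\bar L\le(1+\xi)\rho/2$. Moreover, every response has $\Delta-\xi h\le\bar L$, so $D_j(g)\le\xi+\bar L/\rho$.
\end{itemize}
If $\widehat Z>\frac34(1+\xi)\rho$, the first case occurred at least once, and so $D_j(g)\ge\xi$. Otherwise the second case occurred at least once, and so $D_j(g)\le\xi+\bar L/\rho$.

Bisect $[\xi_0,\xi_0+2M/\rho]$ with this test. The current interval $[\xi_-,\xi_+]$ always satisfies $\xi_--2\bar L/\rho\le D_j(g)\le\xi_++\bar L/\rho$. Return $\xi_-$ once the interval has length at most $\bar L/\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:opt}]
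We may assume that $\eps<H$ and, passing to the affine hull, that $\K$ has dimension $d\ge1$. We use two standard facts~\cite[Chapter~3]{gls}. First, a convex body contains its minimum-volume enclosing ellipsoid shrunk by the factor $d$ about its center. Second, for a unit vector $e$, the part of the unit ball with $\langle e,x\rangle\le1/(2d)$ lies in an ellipsoid whose volume is $\exp(-\Omega(1/d))$ times that of the ball.

We cut $\K$ repeatedly. In each step, choose coordinates in which the minimum enclosing ellipsoid of the current body is the unit ball, and normalize $f(0)=0$. Subtracting the answer at $0$ from later answers gives values $\tilde f$ within $2\eps$ of $f$. Let $r=1/(4d)$ and $\zeta=1/(12d^{3/2})$. The ball of radius $r$ lies in the interior of the body. Query the $2d$ points at distance $r$ along the coordinate axes.

Suppose that all these values $\tilde f$ are below $10\eps/\zeta^2$. Then each coordinate of a subgradient at $0$ is at most $12\eps/(\zeta^2r)$ in absolute value. So the center is $O(d^{9/2}\eps)$-optimal in the current body, and we stop.

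Otherwise we have a point $y$ with $\|y\|=r$ and $\tilde f(y)\ge10\eps/\zeta^2$. Complete $e_0=y/r$ to an orthonormal basis $e_0,\dots,e_{d-1}$, and query the points $y'=y\cos\zeta\pm re_a\sin\zeta$ for $a\ge1$. If one has $\tilde f(y')\ge(1+\zeta^2)\tilde f(y)$, move to it and repeat. After $O(d^3\log(2+H/\eps))$ moves there is no such point. Since $f(y)\ge8\eps/\zeta^2$, every $y'$ then satisfies
\[
f(y')\le(1+\zeta^2)f(y)+6\eps\le(1+2\zeta^2)f(y).
\]
Let $q$ be a subgradient at $y$, with coordinates $q_a$ in this basis. Comparing with $f(0)$ gives $0<f(y)\le rq_0$. Comparing with $f(y')$ gives
\[
r|q_a|\sin\zeta\le(1-\cos\zeta)rq_0+2\zeta^2rq_0,
\]
so $|q_a|\le3\zeta q_0$ for $a\ge1$. Every $x$ in the body with $\langle e_0,x\rangle>1/(2d)$ therefore has
\[
f(x)\ge f(y)+q_0\big(\tfrac1{2d}-r-3\zeta\sqrt d\big)=f(y)>f(0).
\]
We remove these points and start the next step.

Let $x^\star$ be a minimizer. Every point of $\K'=x^\star+(\eps/H)(\K-x^\star)$ is $\eps$-optimal. If a step removes a point of $\K'$, then the center of that step is $\eps$-optimal. If we stop before this happens, the last center is $O(d^{9/2}\eps)$-optimal in $\K$. The first ellipsoid has volume at most $d^d\operatorname{vol}\K$, so one of the two occurs within $O(d^2\log(2+dH/\eps))$ steps. After that many steps, return the center with the lowest answer. This loses at most another $2\eps$.
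\end{proof}

\section{Proof of Theorem~\ref{th:probe}}

\paragraph{Part (a).}
As before, we analyze the run with truthful play in all \textsc{Commit} rounds. The clean event consists of the following:
\begin{itemize}
\item $\TV(\widehat P_b,P_b)\le w_b$ for all $b$ and all sample sizes;
\item no use of Lemma~\ref{le:commit} or Lemma~\ref{le:test} on a valid input fails;
\item $\sum_t(w(\mu^t)-w_{b^t})\le\sqrt{2\Lambda T}$, summing over \textsc{Commit} rounds with the widths of the current epoch.
\end{itemize}
There are at most $T$ calls to \textsc{Commit}. By~\eqref{eq:tv}, the two lemmas and Azuma's inequality, the clean event fails with probability at most $(|\B|T+3nkl^2T^2+2T+1)e^{-\Lambda}\le\delta$. Assume that it holds.

\emph{One epoch.} Lying does not change the action profile, so the estimated lying gain in block $j$ has error at most $\bar L_j/2$. Hence $\K$ contains the point $x^\star$ of an optimal IC mechanism, and $L_j(g^j)\le\bar L_j$ throughout $\K$. Since $\sum_j\mu_j\bar L_j=4nMw(\mu)$, Lemma~\ref{le:test} gives
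\[
|\widetilde\Psi(x)-\Psi(x)|\le8nM^2w(\mu)/\rho\le8Gw(\mu).
\]
The range of $\Psi$ has length at most $nM+1+2nM^2/\rho\le3G$, so step~3 is a valid use of Lemma~\ref{le:opt}.

Since $T^{-1/2}\le w(\mu)\le1$, some $\K_h$ contains $x^\star$. All $D_j$ vanish at $x^\star$, so $\Psi(x^\star)\ge\OPT-G2^{-h}$. The index of this $h$ is therefore at least $\OPT$. Consequently the selected point $x\in\K_{h'}$ satisfies
\[
\Psi(x)\ge\OPT-(8\kappa+17)G2^{-h'}\ge\OPT-(16\kappa+34)Gw(\mu).
\]
In step~4 we have $D_j\le\xi_j\le D_j+4\bar L_j/\rho$. By~\eqref{eq:mix}, the input of \textsc{Commit} is obedient and has $U\ge\Psi(x)-17Gw(\mu)$. It also has $\sum_j\mu_jL_j\le4Gw(\mu)$. By Lemma~\ref{le:commit}, a call of length $\tau$ uses only IC mechanisms and has regret at most
\begin{equation}\label{eq:epoch}
(16\kappa+55)\,G\,w(\mu)\,\tau+96\,Gl\sqrt{k\Lambda\tau/\iota}.
\end{equation}

\emph{Summing over epochs.} Each completed epoch doubles some $N_b$ or raises it from $0$ to $1$. So there are $E=\tO(|\B|)$ epochs. When \textsc{Commit} recommends $b$ for the $t$-th time overall, we have $t\le2\max\{1,N_b\}$ and hence $w_b\le\sqrt{2K/t}$. It follows that
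\[
\sum_tw(\mu^t)\le2\sqrt{2K|\B|T}+\sqrt{2\Lambda T}.
\]
The square roots of the lengths of the calls sum to at most $\sqrt{ET}$. Therefore~\eqref{eq:epoch} sums to $\tO(G(d^{11/2}+l\sqrt{k|\B|/\iota})\sqrt T)$.

\emph{Remaining rounds.} Each epoch evaluates $\Psi$ at most $\tO(d^6)$ times. Since $\bar L_j\ge4M/\sqrt T$, each evaluation takes $\tO(nkM^2/\rho^2)$ rounds. The total is $A=\tO(d^8M^2/\rho^2)$ rounds. Their regret is at most $(nM+1)\min\{T,A\}\le(nM+1)\sqrt{AT}=\tO(Gd^4\sqrt T)$.

\paragraph{Part (b).}
Given $\theta$ and the recommendation $b_i$, the law of $(b_{-i},s_{-i})$ now depends neither on agent $i$'s action nor on his signal. Averaging each item over this law preserves every $F_j(g;\beta',\varphi)$. So some optimal mechanism has menus that depend only on the report and $\theta$.

Run Algorithm~\ref{alg:probe} on such mechanisms, with the at most $d$ variables $\mu$ and $\mu_jg^j$. To estimate payments and lying gains in block $(i,\beta)$, use the marginal of $\widehat P_b$ for the most sampled $b$ with $b_i=\beta$. After multiplication by $\mu_j$, the estimated payments are linear in the new variables. The marginal has error at most $\min_{b:\,b_i=\beta}w_b$, so every bound in (a) still holds. Finally, the test of Lemma~\ref{le:test} now uses only agent $i$'s report and $\theta$. Each probe can thus be replaced by an uncorrelated mechanism that pays the other agents nothing.

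\paragraph{Part (c).}
Let $\theta$ be uniform on $\{\pm1\}$, let $u(a,\theta)=\one[a=\theta]$, and let $w\in[\frac13,\frac23]$. With probability $1-w$, independently of $\theta$ and of the action, the signal is $0$. Otherwise it equals $\theta$ if the agent works, and it is an independent uniform sign if he shirks. Work costs $w/6$ and shirking is free.

Let $\Gamma$ pay $1$ for the report $\theta$, pay $\frac12$ for the report $0$, and pay nothing otherwise. Together with the zero menu, it satisfies Assumption~\ref{ass} with $\rho=1/18$. All signals have probability at least $1/6$.

For a menu $g$, let $V=\max_r\E_\theta\,g_r(\theta)$ and $A=\E_\theta\max_rg_r(\theta)$. Payments are nonnegative, so $A\le2V$. Work is a best response only if $A-V\ge1/6$. In that case $V\ge1/6$, and the payment $V+w(A-V)$ is at least $(1+w)/6$. The menu $\Gamma/3$ attains this value. So the best net utility is $(1+w)/3$ with work and $1/2$ with shirking.

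Take $w=\frac12\pm\eps$. In the first instance each shirking round has regret at least $\eps/3$. In the second, each working round does. No round has negative regret.

Under any mechanism, the payoff of each party has the form $(1-w)X+wY$. Here $X$ depends only on the report after signal $0$, $Y$ depends only on the rest of the response, and neither depends on $w$. So the agent responds identically in the two instances, including in ties. Each round therefore contributes $O(\eps^2)$ to the divergence between the transcripts. If $\eps$ is a small enough constant times $T^{-1/2}$, their total variation distance is at most $1/2$. The two expected regrets then sum to at least $\eps T/6=\Omega(\sqrt T)$. \qed

\end{document}
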